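\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\begin{center}
{\Large\bf Cutoff-independent LHC Limits on the\\[1mm]
Top-philic Kaluza-Klein Graviton}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reexamine the warped Kaluza-Klein (KK) graviton $G$ that couples strongly to
the right-handed top quark and weakly to the gauge bosons. For $m_G=2$--$5$~TeV,
resonance searches only require its cutoff scale $\Lambda$ to exceed
${\cal O}(100~{\rm GeV})$. We prove that this pattern of couplings forces the KK
gauge bosons to generate four-quark interactions of a minimum size that does not
depend on $\Lambda$. The bounds hold at tree level for every strongly warped
metric that obeys the null energy condition. They allow for brane kinetic terms,
with the infrared gravitational term taken up to the value at which the radion of
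AdS$_5$ becomes a ghost. Applying the 13~TeV LHC limit on the four-top operator
to the benchmark couplings of the model, we find $m_G>8.0$~TeV without this term
and $m_G>5.2$~TeV with it. The $2$--$5$~TeV window is thus closed for a narrow
$G$, however large $\Lambda$ is. We also show that the benchmark loses tree-level
unitarity below $0.36\,m_G$. For a brane-localized top and arbitrary couplings of
$G$ to the gauge bosons, top-pair and dijet data give the corresponding limits of
$5.8$ and $3.6$~TeV.
\end{abstract}

\section{Introduction}

The Randall-Sundrum (RS) model~\cite{RS} predicts a massive spin-2 particle, the
first Kaluza-Klein (KK) graviton $G$. If the Standard Model (SM) fields propagate
in the bulk~\cite{bulk}, the couplings of $G$ are non-universal and favor the
fields near the infrared (IR) brane~\cite{bulkG}.

Geng, Huang and Yamashita~\cite{GHY} studied the top-philic case, where the
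right-handed top quark is the only such field. For $m_G=2$--$5$~TeV they obtained
lower limits on the cutoff scale $\Lambda$ of less than $500$~GeV, and found that
the region from there up to several 10~TeV survives. The $t\bar t$ resonance
searches have since been extended to the full Run~2 data~\cite{ATLAStt,CMStt},
and a light top-philic graviton has been studied in four-top
production~\cite{Alvarez}. However, the rate for producing $G$ falls as
$1/\Lambda^2$, so that no such search can exclude a given mass for all $\Lambda$.

The KK gluon does not decouple in this way, and CMS excludes it between $0.5$ and
$5.5$~TeV for one set of couplings~\cite{CMStt}. This limit does not carry over
to the top-philic model. At the benchmark of Ref.~\cite{GHY}, the width of the KK
gluon is comparable to its mass. Moreover, the relation of its mass to $m_G$
depends on the metric and on the brane kinetic terms~\cite{DHR,FK,DS}, which were
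suggested in Ref.~\cite{GHY} as a way of making $G$ the lighter state.

In this paper we relate the mass and couplings of $G$ directly to the four-quark
interactions induced by the entire KK gauge towers. Our main results are the
inequalities~(\ref{main1}) and~(\ref{main2}), which need no knowledge of the KK
gauge spectrum or of the detailed metric. Four-quark operators are well-known
probes of a composite top quark, with coefficients usually estimated by power
counting~\cite{comp,Banelli}. Closed forms of the KK sums for general metrics are
also known~\cite{sums}, as are metric-independent bounds on scalar masses in
terms of $m_G$~\cite{moduli}. To our knowledge, the two inequalities and the
resulting limits are new.

We define the model in Sec.~\ref{sec:model} and bound the profile of $G$ in
Sec.~\ref{sec:profile}. The four-quark couplings are derived in
Sec.~\ref{sec:eff} and compared with the LHC data in Sec.~\ref{sec:limit}. We
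summarize in Sec.~\ref{sec:summary}.

\section{Top-philic KK Graviton in a General Warped Geometry}\label{sec:model}

The interactions considered in Ref.~\cite{GHY} are
\begin{equation}\label{Lag}
{\cal L}_G=-\frac{G_{\mu\nu}}{\Lambda}
\left(c_{tt}T^{\mu\nu}_{t_R}+\epsilon_3T^{\mu\nu}_g+\epsilon_1T^{\mu\nu}_B\right),
\qquad
\epsilon_3=\frac{\alpha_sc_{gg}}{4\pi},\quad \epsilon_1=\frac{\alpha c_1}{4\pi},
\end{equation}
where the $T^{\mu\nu}$ are the energy-momentum tensors of $t_R$ and of the bulk
$SU(3)_c$ and $U(1)_Y$ gauge fields. The remaining SM fields sit at the
ultraviolet (UV) brane. We refer to the choice $c_{tt}=c_{gg}=c_1=1$ made there
as the benchmark.

We take the metric
\begin{equation}\label{metric}
ds^2=e^{-2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad
A(0)=0,\quad A'(0)=k>0,\quad A''\geq0,
\end{equation}
with the UV and IR branes at $y=0$ and $y=L$. The last inequality is the null
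energy condition~\cite{FGPW}. It holds for any background supported by canonical
scalar fields, and it is saturated by AdS$_5$.

The profile of $G$ obeys
\begin{equation}\label{eom}
(e^{-4A}\psi')'=-m_G^2e^{-2A}\psi,\qquad
\psi'(L)=r\,m_G^2e^{2A(L)}\psi(L),
\end{equation}
where $r\geq0$ is the IR gravitational kinetic term, normalized as in
Ref.~\cite{FK}. We neglect powers of $m_G/k\sim{\rm TeV}/\bar M_{\rm Pl}$, as
Eq.~(\ref{Lag}) already does in omitting the couplings of $G$ to the UV fields.
In this limit the UV gravitational kinetic term plays no role. Concretely, we
continue $A=ky$ to $y<0$ and let $\psi$ be the lowest mode that vanishes at
$y\to-\infty$. We do not distinguish between the lower limits $0$ and $-\infty$
in the integrals of Eq.~(\ref{ints}) below.

The lowest mode has no node, and we set $\psi(L)=1$, so that $1/\Lambda$ is the
coupling to a field on the IR brane. By Eq.~(\ref{eom}), $e^{-4A}\psi'$ decreases
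to a non-negative value at $L$. Hence $\psi'>0$ and $0<\psi<1$ for $y<L$.

It is convenient to trade $r$ for $v$ or $x_v$, defined by
\begin{equation}\label{xv}
v\equiv2rA'(L),\qquad v\,x_vJ_2(x_v)=2J_1(x_v),\qquad 0<x_v\leq j_{1,1},
\end{equation}
where $j_{\nu,n}$ is the $n$-th positive zero of $J_\nu$. The root $x_v$
decreases from $j_{1,1}=3.832$ at $v=0$ to $j_{0,1}=2.405$ at $v=1$. In AdS$_5$
one has $m_G=x_vke^{-kL}$, and the radion is a ghost for $v>1$~\cite{GM,FK}. Our
inequalities hold for all $v\geq0$. In the numerical limits we impose $v\leq1$
for every metric.

Each bulk gauge field has a constant five-dimensional (5D) coupling and its own
brane kinetic terms $\rho_0,\rho_L\geq0$. Its zero mode defines the average
\begin{equation}
\langle f\rangle=\frac1V\left[\int_0^Lf\,dy+\rho_0f(0)+\rho_Lf(L)\right],
\qquad V=L+\rho_0+\rho_L .
\end{equation}
The modes $f_0=1,f_1,f_2,\dots$, with masses $M_n$, are complete and satisfy
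\begin{equation}\label{ortho}
\langle f_nf_m\rangle=\delta_{nm},\qquad
\frac1V\int_0^Le^{-2A}f_n'f_m'\,dy=M_n^2\delta_{nm}.
\end{equation}
Likewise, the kinetic terms of a fermion zero mode $i$ define a probability
distribution on $[0,L]$, with average $\langle\,\cdot\,\rangle_i$. The fermion
couples to $f_n$ with strength $g\langle f_n\rangle_i$, where $g$ is the SM gauge
coupling. The light quarks $q$ are at $y=0$, while the distribution of $t_R$ is
arbitrary. The couplings in Eq.~(\ref{Lag}) are then
\begin{equation}\label{overlap}
c_{tt}=\langle\psi\rangle_t,\qquad
\epsilon=\langle\psi\rangle\geq\frac1V\int_0^L\psi\,dy ,
\end{equation}
with $\epsilon=\epsilon_3$ or $\epsilon_1$. Note that $c_{tt}=1$ corresponds to
$t_R$ on the IR brane. We work at tree level and add no four-fermion operators to
the 5D action.

\section{Profile of the KK Graviton}\label{sec:profile}

The four-quark couplings will be controlled by the integrals
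\begin{gather}
I_0(y)=\int_{-\infty}^y\psi\,dy',\qquad
I_1(y)=\int_{-\infty}^ye^{-2A}\psi'^2\,dy',\nonumber\\
\tau(y)=m_G^2\int_{-\infty}^y(y-y')\,e^{2A(y')}\,dy' .\label{ints}
\end{gather}
To bound them, we introduce the following functions on $0<x\leq j_{1,1}$:
\begin{gather}
\Psi=x^2J_2,\qquad N=2-2J_0-xJ_1,\qquad P=\frac{x^4}{6}\,(J_1^2+J_2^2),\nonumber\\
W=\frac{J_2}{J_1},\qquad U(x)=\max_{0<x'\leq x}\frac{P(x')}{N(x')},\qquad
\kappa=\frac{\Psi}{U}.\label{funcs}
\end{gather}
The Bessel recurrences give
\begin{equation}\label{rec}
\Psi'=\frac{\Psi}{W},\qquad xN'=\Psi,\qquad xP'=\Psi'^2,\qquad
W'=1+W^2-\frac{3W}{x}.
\end{equation}
In Appendix~\ref{app} we show that $W'>0$, that $\Psi$, $N/\Psi$, $U$, $UN-P$ and
$\kappa$ are non-decreasing, and that
\begin{equation}\label{kappas}
\kappa(j_{0,1})=0.738,\qquad \kappa(j_{1,1})>1.707 .
\end{equation}
We now prove that, for every metric of the form~(\ref{metric}),
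\begin{gather}
I_1(L)\leq\frac{m_G^2}{\kappa(x_v)}\,I_0(L),\label{boundI}\\
\tau(L)\geq\frac{x_v^2}{4},\qquad
\tau(y)\geq0.82\,\frac{x_v^2}{4}\,\psi(y).\label{boundtau}
\end{gather}

\paragraph{Comparison with AdS$_5$.}
We use a Riccati variable, as in Sturm comparison theory. Since $W$ increases
from $0$ to $\infty$ on $(0,j_{1,1})$, we can define $x(y)$ and three related
quantities by
\begin{equation}
W(x)=\frac{m_Ge^A\psi}{\psi'},\quad
\lambda=\frac{m_Ge^A}{xA'},\quad
\ell=\frac{xe^{-A}}{m_G},\quad
\sigma=m_Ge^{-A}\int_{-\infty}^ye^{2A}dy' .
\end{equation}
Let a dot denote $d/dA$, so that $\dot y=\lambda\ell$. Equation~(\ref{eom}) gives
$\dot W=\lambda x(1+W^2)-3W$. With Eq.~(\ref{rec}) and
$b(x)\equiv3W/(xW')>0$, we obtain
\begin{gather}
\frac{\dot x}{x}=\lambda-(1-\lambda)b,\qquad
\frac{\dot\psi}{\psi}=\lambda\,\frac{x\Psi'}{\Psi},\qquad
\dot\sigma=\lambda x-\sigma,\nonumber\\
\dot I_0=\lambda\ell\psi,\qquad
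\dot I_1=\lambda\ell\,m_G^2\psi^2\,\frac{\Psi'^2}{\Psi^2},\qquad
\dot\tau=\lambda x\sigma.\label{flow}
\end{gather}
For $y\leq0$ the metric is AdS$_5$, and
\begin{gather}
x=\frac{m_Ge^{ky}}{k},\qquad\lambda=1,\qquad\psi\propto\Psi(x),\qquad
\sigma=\frac x2,\qquad\tau=\frac{x^2}{4},\nonumber\\
I_0=\ell\psi\,\frac{N}{\Psi},\qquad I_1=m_G^2\ell\psi^2\,\frac{P}{\Psi^2}.
\label{init}
\end{gather}

The null energy condition enters through
\begin{equation}
\frac{\dot\lambda}{\lambda}=(1-\lambda)(1+b)-\frac{A''}{A'^2}.
\end{equation}
The right-hand side is negative whenever $\lambda>1$. Since $\lambda$ starts at
$1$, we have $0<\lambda\leq1$ everywhere. This has two consequences.

First, the boundary condition in Eq.~(\ref{eom}) reads $\lambda xW(x)=2/v$ at
$y=L$. As $xW$ is increasing, it follows that
\begin{equation}\label{xL}
x(L)\geq x_v .
\end{equation}
For $v=0$ we have $W\to\infty$ and $x(L)=j_{1,1}$.

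Second, the right-hand sides in Eq.~(\ref{flow}) are affine in $\lambda$. Any
function $Z$ of $(A,x,\psi,\sigma,I_0,I_1,\tau)$ therefore obeys
\begin{equation}
\dot Z=\lambda\,\dot Z|_{\lambda=1}+(1-\lambda)\,\dot Z|_{\lambda=0}
\end{equation}
at each point. To show that $Z$ is non-decreasing, it suffices to check these two
values of $\lambda$. For $\lambda=1$, we have $\dot x=x$, while $\ell$ and
$\psi/\Psi$ are constant. For $\lambda=0$, both $x$ and $\ell$ decrease, while
$\psi$, $I_0$, $I_1$ and $\tau$ are constant. In particular, $\psi/\Psi(x)$ is
non-decreasing.

\paragraph{Proof of Eq.~(\ref{boundI}).}
Consider $Z_0=I_0-\ell\psi N/\Psi$. It is constant for $\lambda=1$ because
$xN'=\Psi$. It is non-decreasing for $\lambda=0$ because $N/\Psi$ increases with
$x$. It vanishes for $y\leq0$, so that
\begin{equation}\label{Z0}
I_0\geq\ell\psi N/\Psi .
\end{equation}
Next consider
\begin{equation}
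Z_1=\frac{m_G^2\psi I_0}{\kappa(x)}-I_1=m_G^2\,\frac{\psi}{\Psi}\,UI_0-I_1 ,
\end{equation}
which also vanishes for $y\leq0$. It is non-decreasing for $\lambda=0$ because
$\kappa$ increases with $x$. For $\lambda=1$, we use $U'\geq0$ and Eq.~(\ref{Z0})
to find
\begin{equation}
\dot Z_1=m_G^2\frac{\psi}{\Psi}\left(xU'I_0+U\ell\psi\right)
-m_G^2\ell\,\frac{\psi^2}{\Psi^2}\,xP'
\;\geq\;m_G^2\ell\,\frac{\psi^2}{\Psi^2}\,x\,(UN-P)'\;\geq\;0 .
\end{equation}
Thus $Z_1(L)\geq0$. Equation~(\ref{boundI}) follows from $\psi(L)=1$ and
Eq.~(\ref{xL}).

\paragraph{Proof of Eq.~(\ref{boundtau}).}
By Eq.~(\ref{xL}), there is a first point $y_v\leq L$ at which $x=x_v$. For
$y\leq y_v$, let $h=\ln(x_v/x)\geq0$ and
\begin{equation}
Z_2=\tau-\frac{x^2}{4}+h\,\min\!\left(x\sigma-\frac{x^2}{2},\,0\right).
\end{equation}
This function is continuous and vanishes for $y\leq0$. Where $\sigma\geq x/2$,
its derivative is $x\sigma-x^2/2$ for $\lambda=1$ and $bx^2/2$ for $\lambda=0$,
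and both are non-negative. Where $\sigma<x/2$, Eq.~(\ref{flow}) gives
\begin{equation}
\dot Z_2|_{\lambda=1}=0,\qquad
\dot Z_2|_{\lambda=0}=bx\sigma+hx\left[bx-(1+b)\sigma\right].
\end{equation}
The last expression is affine in $\sigma$. It equals $bhx^2\geq0$ at $\sigma=0$.
At $\sigma=x/2$ it equals $\frac12bx^2[1-h(1/b-1)]$, which is positive by
Eq.~(\ref{hb}). Hence $Z_2\geq0$, and $\tau\geq x^2/4$ for $y\leq y_v$.

Since $\tau$ increases, $\tau\geq x_v^2/4$ for all $y\geq y_v$. This proves the
first inequality, and the second one for $y\geq y_v$. For $y<y_v$, the
monotonicity of $\psi/\Psi$ gives $\psi\leq\Psi(x)/\Psi(x_v)$, so that
\begin{equation}
\tau\geq\frac{x^2}{4}\geq\frac{x_v^2}{4}\,\frac{J_2(x_v)}{J_2(x)}\,\psi .
\end{equation}
On $(0,j_{1,1}]$, $J_2$ rises to $0.4865$ and then falls to $0.4028$. The ratio
is therefore above $0.82$ for $x\leq x_v$, which completes the proof.

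\section{KK Gauge Boson Effects on the Top Couplings}\label{sec:eff}

The exchange of one KK gauge tower between the fermions $i$ and $j$, at momentum
transfer squared $-Q^2$, is described by
\begin{equation}\label{Dij}
D_{ij}(Q^2)=\sum_{n\geq1}
\frac{\langle f_n\rangle_i\langle f_n\rangle_j}{M_n^2+Q^2}.
\end{equation}
To connect it with $G$, we expand the graviton profile in the gauge modes,
$\psi=\epsilon+\sum_{n\geq1}\psi_nf_n$. Averaging over the top profile gives the
sum rule
\begin{equation}\label{sumrule}
c_{tt}-\epsilon=\sum_{n\geq1}\psi_n\langle f_n\rangle_t .
\end{equation}
Thus $G$ can couple differently to the top and to a gauge boson only if the top
couples to the KK modes of that boson. From Eqs.~(\ref{ortho}), (\ref{overlap})
and (\ref{boundI}), and from $\psi^2\leq\psi$, we have
\begin{equation}
\sum_{n\geq1}\psi_n^2\leq\langle\psi^2\rangle\leq\epsilon,\qquad
\sum_{n\geq1}M_n^2\psi_n^2=\frac{I_1(L)}{V}\leq\frac{\epsilon\,m_G^2}{\kappa(x_v)}.
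\end{equation}
The Cauchy-Schwarz inequality applied to Eq.~(\ref{sumrule}) now yields, for any
top profile and all $Q^2\geq0$,
\begin{equation}\label{main1}
\boxed{\;D_{tt}(Q^2)\geq\frac{(c_{tt}-\epsilon)^2}{\epsilon}\;
\frac{1}{m_G^2/\kappa(x_v)+Q^2}\;}
\end{equation}
Reducing $\epsilon$ in order to hide $G$ in gluon fusion therefore strengthens
the four-top interaction.

A second bound is independent of $\epsilon$. Let $F(y)$ and $F_i(y)$ be the
cumulative distributions of $\langle\,\cdot\,\rangle$ and
$\langle\,\cdot\,\rangle_i$. Since $\langle f_n\rangle=0$ for $n\geq1$,
integration by parts gives $\langle f_n\rangle_i=-\int f_n'(F_i-F)\,dy$. The
functions $e^{-A}f_n'/(M_n\sqrt V)$ form an orthonormal basis on $[0,L]$, so that
Parseval's identity gives the zero-momentum sum (cf.~Ref.~\cite{sums})
\begin{equation}\label{green}
D_{ij}(0)=V\int_0^Le^{2A}(F_i-F)(F_j-F)\,dy .
\end{equation}
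In the bulk, $F_q=1$ and $V(1-F)=L-y+\rho_L$. It follows that
\begin{equation}
D_{qq}(0)-D_{qt}(0)
=\left\langle\int_0^y(L-y'+\rho_L)\,e^{2A(y')}dy'\right\rangle_{\!t}
\geq\frac{\langle\tau\rangle_t}{m_G^2}.
\end{equation}
For $c_{tt}=1$, Eq.~(\ref{boundtau}) then gives
\begin{equation}\label{main2}
\boxed{\;D_{qq}(0)-D_{qt}(0)\geq\frac{x_v^2}{4m_G^2}\;}
\end{equation}
For an arbitrary top profile, the same bound holds with an extra factor of
$0.82\,c_{tt}$ on the right-hand side.

To see how tight these bounds are, take AdS$_5$ with $\rho_L=0$, where
Eq.~(\ref{init}) holds for all $y$. Equation~(\ref{main2}) is then an equality
for every $v$. At $v=1$, Eq.~(\ref{boundI}) is an equality too, and
Eq.~(\ref{main1}) is saturated at $Q^2=0$ when $F-F_t$ is a small positive
multiple of $e^{-2A}\psi'$. Hence the constant $0.738$ is the best possible one
for general top profiles and $v\leq1$. For $t_R$ on the IR brane and $kV\gg1$,
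Eqs.~(\ref{overlap}) and (\ref{green}) give
\begin{equation}\label{AdS}
\epsilon=\frac{N(x_v)}{kV\,\Psi(x_v)},\qquad
\epsilon\,m_G^2D_{tt}(0)=\frac{N(x_v)}{2J_2(x_v)}
=\begin{cases}3.48,&v=0,\\ 0.870,&v=1.\end{cases}
\end{equation}

Integrating out the color and hypercharge towers, labeled by $(3)$ and $(1)$, we
get
\begin{equation}
{\cal L}_{\rm eff}\supset C_{tt}\,(\bar t_R\gamma^\mu t_R)^2
+C_8\,(\bar t_R\gamma^\mu T^at_R)\sum_q\bar q\gamma_\mu T^aq
-\frac{g_s^2}{2}\,C_{2G}\Big(\sum_q\bar q\gamma_\mu T^aq\Big)^2 ,
\end{equation}
with
\begin{gather}
C_{tt}=-\tfrac12{\cal G}(0),\qquad C_8=-g_s^2D^{(3)}_{qt}(0),\qquad
C_{2G}=D^{(3)}_{qq}(0),\nonumber\\
{\cal G}(Q^2)=\frac{g_s^2}{3}D^{(3)}_{tt}(Q^2)+\frac{4g_1^2}{9}D^{(1)}_{tt}(Q^2).
\end{gather}
Here we have used the hypercharge $2/3$ of $t_R$ and the Fierz identity
$(\bar t_R\gamma^\mu T^at_R)^2=\frac13(\bar t_R\gamma^\mu t_R)^2$. The two towers
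contribute to $C_{tt}$ with the same sign. Since $g_s^2=4\pi\alpha_s$ and
$g_1^2=4\pi\alpha/\cos^2\theta_W$, Eq.~(\ref{main1}) becomes
\begin{equation}\label{Ctt}
{\cal G}(Q^2)\geq\frac{16\pi^2S}{m_G^2/\kappa(x_v)+Q^2},\qquad
-C_{tt}\geq\frac{8\pi^2\kappa(x_v)\,S}{m_G^2},
\end{equation}
where
\begin{equation}
S=\frac{(c_{tt}-\epsilon_3)^2}{3c_{gg}}
+\frac{4(c_{tt}-\epsilon_1)^2}{9\cos^2\theta_W\,c_1}.
\end{equation}
Note that $\Lambda$ appears in none of these bounds.

\section{Constraints from the 13~TeV LHC Data}\label{sec:limit}

\begin{table}[t]\centering
\caption{Published 95\% limits used as inputs.}\label{tab:in}
\vspace{2mm}
\begin{tabular}{l|l|l}
\hline
Process & Reference & Limit [TeV$^{-2}$]\\
\hline\hline
$t\bar tt\bar t$ & ATLAS~\cite{ATLAS4t} & $|C_{tt}|<1.9$\\
boosted $t\bar t$ & ATLAS~\cite{ATLASboost}, quadratic fit & $C_{tq}^{(8)}<0.13$\\
dijets & Ref.~\cite{Banelli}, Sec.~2 & $C_{2G}<0.01$\\
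\hline
\end{tabular}
\end{table}

Our inputs are listed in Table~\ref{tab:in}. We use them as published and perform
no simulation. We take $\cos^2\theta_W=0.77$ and $g_s^2=0.95$, the latter
appropriate to a scale of $5$~TeV, and neglect the running of the coefficients.

At the benchmark, $\epsilon_3=6.0\times10^{-3}$, $\epsilon_1=6\times10^{-4}$ and
$S=0.906$. The four-top limit and Eq.~(\ref{Ctt}) give
\begin{equation}\label{lim4t}
m_G>5.27~{\rm TeV}\times
\left(\frac{\kappa(x_v)}{0.738}\;\frac{S}{0.906}\;
\frac{1.9~{\rm TeV}^{-2}}{|C_{tt}|_{\rm max}}\right)^{1/2}.
\end{equation}
For $v=0$, this becomes $8.0$~TeV by Eq.~(\ref{kappas}). Our input is a
conservative one. The CMS result $|C_{tt}|\lesssim1.6~{\rm TeV}^{-2}$~\cite{CMSeft}
would raise these numbers by $9\%$, and other determinations~\cite{CMS4t} can be
inserted in the same way.

For top pairs, the operator fitted in Ref.~\cite{ATLASboost} contains only
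left-handed light quarks, whereas $C_8$ multiplies both chiralities. The former
shifts a bin of the top $p_T$ spectrum by
$s_1C_{tq}^{(8)}+s_2(C_{tq}^{(8)})^2$, where $s_2>0$, and $s_1>0$ because the
interference with QCD is constructive. The two light-quark chiralities do not
interfere with each other, and they contribute equally to a charge-symmetric
spectrum at leading order. Our shift is thus $2s_1C_8+2s_2C_8^2$. For $C_8>0$, it
exceeds the ATLAS signal with $C_{tq}^{(8)}=\sqrt2\,C_8$ in every bin, so that we
require $C_8<0.13/\sqrt2=0.092~{\rm TeV}^{-2}$. Imposing the dijet limit as well,
we obtain from Eq.~(\ref{main2})
\begin{equation}\label{limtt}
\frac{x_v^2}{4m_G^2}\leq\frac{C_8}{g_s^2}+C_{2G}<0.107~{\rm TeV}^{-2},
\qquad\text{i.e.}\qquad m_G>1.52\,x_v~{\rm TeV}.
\end{equation}
This holds for $c_{tt}=1$ and any $c_{gg}$ and $c_1$. The results are collected
in Table~\ref{tab:out}.

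\begin{table}[t]\centering
\caption{Tree-level lower limits on $m_G$ in TeV for $c_{tt}=1$, rounded down.
They do not depend on $\Lambda$. ``Any'' metric means any that obeys
Eq.~(\ref{metric}). The second row uses Eq.~(\ref{AdS}).}\label{tab:out}
\vspace{2mm}
\begin{tabular}{l|l|l|c|c}
\hline
Data & Couplings & Metric & $v=0$ & $0\leq v\leq1$\\
\hline\hline
$t\bar tt\bar t$ & $c_{gg}=c_1=1$ & any & 8.0 & 5.2\\
$t\bar tt\bar t$ & $c_{gg}=c_1=1$ & AdS$_5$, $\rho_L=0$ & 11.4 & 5.7\\
$t\bar t$ and dijets & any $c_{gg}$, $c_1$ & any & 5.8 & 3.6\\
\hline
\end{tabular}
\end{table}

Two approximations enter this comparison with the data. First, we leave out the
exchange of the radion, which we take to be heavy, and that of $G$. The latter
starts at dimension eight and is proportional to
$\Gamma_G/m_G\simeq3m_G^2/(320\pi\Lambda^2)$. It is negligible for a narrow $G$,
as assumed in Ref.~\cite{GHY}, and vanishes as $\Lambda\to\infty$.

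Second, the inputs are limits on contact interactions. For spacelike exchange,
Eq.~(\ref{Ctt}) holds at all $Q^2$ and only gets stronger as $m_G$ decreases. For
timelike exchange below the first pole, Eq.~(\ref{Dij}) shows that $D_{tt}$
exceeds its contact value. If a KK gauge boson is light enough to be produced on
shell, we assume that its signal is not smaller than that of the excluded contact
term. We have not proved this for a general metric.

We now turn to perturbative unitarity. Consider $t_Rt_R\to t_Rt_R$ with equal
colors and $s\gg m_t^2$. The KK gauge bosons contribute
${\cal M}=-2s\,[{\cal G}(-t)+{\cal G}(-u)]$, and the SM gauge bosons add a term
of the same sign. Including the factor $1/2$ for identical particles, the KK part
of the $s$-wave satisfies
\begin{equation}
|a_0|=\frac{1}{8\pi}\int_0^s{\cal G}(Q^2)\,dQ^2
\geq2\pi S\,\ln\!\left(1+\frac{\kappa(x_v)\,s}{m_G^2}\right).
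\end{equation}
At the benchmark with $v\leq1$, the condition $|a_0|\leq1/2$ therefore fails at
an energy
\begin{equation}\label{cut}
\Lambda_{\rm cut}\leq m_G\left(\frac{e^{1/(4\pi S)}-1}{\kappa(x_v)}\right)^{1/2}
<0.36\,m_G .
\end{equation}
For $m_G\leq5$~TeV this is below $1.8$~TeV, compared with the several 10~TeV
inferred from $t_R\bar t_R\to gG$ in Ref.~\cite{GHY}. To keep tree-level
unitarity up to $\sqrt s=m_G$, one needs $S<0.144$, which means $c_{gg}=c_1>6$ if
the two are equal and $c_{tt}=1$.

Equation~(\ref{cut}) also shows how Table~\ref{tab:out} should be read. The
benchmark has no weakly coupled realization in this class of models. It is
excluded for $m_G=2$--$5$~TeV if the tree-level overlaps that motivate it are
taken at face value, but loops can change the first two rows by factors of order
one. For $v=0$, they would have to reduce $|C_{tt}|$ by more than a factor of
$2.5$, or $5$ in AdS$_5$, to reopen the window. For $v=1$ the margin is only
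about $10\%$. The last row does not rely on strong coupling, as it also applies
at large $c_{gg}$ and $c_1$.

\section{Summary}\label{sec:summary}

We have shown that a top-philic KK graviton is necessarily accompanied by
four-quark interactions, bounded from below by Eqs.~(\ref{main1})
and~(\ref{main2}) for any strongly warped metric that obeys the null energy
condition. At the benchmark of Ref.~\cite{GHY}, the four-top data require
$m_G>8.0$~TeV for $v=0$ and $m_G>5.2$~TeV for all $v\leq1$, at tree level and
within the approximations of Sec.~\ref{sec:limit}. The limit
$\Lambda>{\cal O}(100~{\rm GeV})$ for $m_G=2$--$5$~TeV is thereby replaced by an
exclusion of this mass range for every $\Lambda$ at which $G$ is narrow. For
$v=0$ and $c_{tt}=1$, top-pair and dijet data close the same range for all
$c_{gg}$ and $c_1$. If $v$ is close to $1$ and $c_{gg}$ and $c_1$ are large,
masses above $3.6$~TeV are not excluded by our bounds.

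Our limits use the 5D origin of $G$, and do not apply to Eq.~(\ref{Lag}) viewed
as a purely four-dimensional model. They also do not cover negative brane kinetic
terms, a $y$-dependent 5D gauge coupling, or extra operators tuned to cancel the
KK exchange. For $v>1$ the inequalities remain true but weaken, and the radion
ghost would have to be cured~\cite{DGM}.

Finally, we compare with the direct search for the KK gluon. In minimal AdS$_5$
its mass is about $0.63\,m_G$, so that the CMS limit~\cite{CMStt} is stronger
than Eq.~(\ref{limtt}) for the couplings assumed there, with $g_{t_R}=5g_s$. At
the top-philic benchmark, Eq.~(\ref{AdS}) gives $kV\simeq79$ for color. Then
$g_{t_R}\simeq\sqrt{2kV}\,g_s\simeq12.5\,g_s$, and the tree-level width-to-mass
ratio is $g_{t_R}^2/(48\pi)\simeq1$, far outside the signal model of that search.

\appendix
\section{Properties of the Bessel Functions}\label{app}

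We use the standard identities~\cite{Watson}
\begin{equation}\label{ML}
\frac{J_{\nu+1}(x)}{J_\nu(x)}=\sum_{n\geq1}\frac{2x}{j_{\nu,n}^2-x^2},\qquad
\sum_{n\geq1}\frac{1}{j_{1,n}^2}=\frac18,\qquad j_{1,n}<j_{2,n}.
\end{equation}
We also use the monotone form of l'H\^opital's rule: if $f(0)=g(0)=0$, $g'>0$ and
$f'/g'$ increases, then $f/g$ increases. Throughout, $0<x<j_{1,1}$.

Clearly $\Psi'=x^2J_1>0$. Equation~(\ref{ML}) shows that $W'>0$ and that $W/x$
increases. Since $N'/\Psi'=W/x$, the ratio $N/\Psi$ increases.

Let $p=P'/N'=x^2J_1^2/J_2$. Then
\begin{equation}
\frac{xp'}{p}=2-\frac{2xJ_2}{J_1}+\frac{xJ_3}{J_2}
=2-\sum_{n\geq1}\left[\frac{4x^2}{j_{1,n}^2-x^2}-\frac{2x^2}{j_{2,n}^2-x^2}\right].
\end{equation}
Each bracket is a power series in $x^2$ with positive coefficients. Hence $p$
rises to a single maximum and then falls to $p(j_{1,1})=0$. Because
$(pN-P)'=p'N$, the function $pN-P$ rises from zero and then falls to
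$-P(j_{1,1})<0$. It thus has exactly one zero $x_m$, which lies beyond the
maximum of $p$. Its sign is that of $(P/N)'$, so that
\begin{equation}
U=\frac PN\quad(x\leq x_m),\qquad U=p(x_m)\geq p(x)\quad(x\geq x_m).
\end{equation}
It follows that $UN-P$ vanishes up to $x_m$, and has derivative $N'(U-p)\geq0$
beyond it.

For $x\geq x_m$, $\kappa$ is proportional to $\Psi$ and increases. For
$x\leq x_m$, we have $\kappa=\Psi N/P$. This increases because
\begin{equation}
\frac{(\Psi N)'}{P'}=W^2+xW\,\frac{N}{\Psi}
\end{equation}
does.

At $x=2.5$, the tabulated values $J_0=-0.048384$, $J_1=0.497094$ and
$J_2=0.446059$ give $p=3.4623$, $P/N=3.4005$ and $xp'/p=6-2xW-x/W=-1.27$. Thus
$x_m>2.5>j_{0,1}$ and $p(x_m)<3.463$. With $\Psi(j_{1,1})=5.9133$, we get
$\kappa(j_{1,1})>1.707$. At $j=j_{0,1}=2.40483$ we have $J_2=2J_1/j$ and
$jJ_1(j)=1.24846$, so that
\begin{equation}
\kappa(j)=\frac{12\,[2-jJ_1(j)]}{jJ_1(j)\,(j^2+4)}=0.7384 .
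\end{equation}

Lastly, let $0<h\leq\ln(j_{1,1}/x)$, so that $j_{1,1}^2/x^2-1\geq2h$.
Equation~(\ref{ML}) gives
\begin{equation}
\frac xW\leq4,\qquad
xW\leq\frac{x^2/4}{1-x^2/j_{1,1}^2}\leq\frac{j_{1,1}^2}{8h}.
\end{equation}
Since $1/b=(x/W+xW)/3-1$ by Eq.~(\ref{rec}), we conclude that
\begin{equation}\label{hb}
h\left(\frac1b-1\right)\leq\frac{j_{1,1}^2}{24}-\frac{2h}{3}<1 .
\end{equation}

\end{document}
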